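\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}{\bar{\beta}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{d_{\mathrm{KL}}}
\newcommand{\Xbar}{\bar{X}}
\newcommand{\Ybar}{\bar{Y}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calX}{\mathcal{X}}

\title{Optimal Confidence Intervals under Without Replacement Sampling\\ via Integrated Rate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

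\begin{abstract}
We study confidence intervals (CIs) for the mean of $N$ numbers in $[0,1]$, given $n$ of them sampled without replacement. For finite alphabets and superpolynomially small error probability $\alpha$, Shekhar and Ramdas (2026) located the optimal width, up to constants, in terms of an inverse rate function. We determine this width to first order, with no restriction on the alphabet or on how fast $\alpha$ decays. Our CI integrates the exponentiated dual objective of the rate function instead of maximizing it. It is valid for all $N$, $n$ and $\alpha$, and on binary samples it inverts the exact hypergeometric test. Its expected width obeys a nonasymptotic bound with leading constant one. It attains the optimal width at fixed levels and in the moderate and large deviation regimes, for any sampling fraction, whenever that width is large compared with $1/n$. The matching lower bound holds for populations drawn from an arbitrary distribution. It holds at individual populations under a condition on the alphabet or, as $\alpha\to0$, for monotone CIs. We show that some such restriction is necessary.
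\end{abstract}

\section{Introduction}

Let $\calX_N=\{x_1,\dots,x_N\}$ be a population of numbers in $[0,1]$, with repetitions allowed. Write $\widehat P_N=\frac1N\sum_j\delta_{x_j}$ for its distribution and $\mu_N$ for its mean. We observe a uniform sample $X^n=(X_1,\dots,X_n)$ of size $1\le n<N$, drawn without replacement (WoR). A confidence interval (CI) is a measurable map $C$ from samples to closed intervals. Given $\alpha\in(0,1)$, we call it \emph{valid} if $\PP(\mu_N\in C(X^n))\ge1-\alpha$ for every population in $[0,1]^N$. Audits and surveys need guarantees of this kind, and the width $|C|$ governs how many units they must inspect.

\citet{SR26} asked how short a valid CI can be, and identified the inverse of the WoR large deviation rate function as the relevant quantity. Their answer applies to populations with $d$ distinct values when $\log(1/\alpha)\gg d\log N$. Their lower bound loses a factor of two, and their upper bound inflates the argument of the inverse rate function by a variance-dependent factor of at least nine. They list the removal of the factor of two and the extension to general alphabets as open problems.

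We address both problems, remove the inflation in the upper bound, and cover ordinary confidence levels as well. The main new object is a finite-sample $p$-value for the mean of a nonnegative finite population (Definition~\ref{def:CI}). It extends the hypergeometric tail probability to real-valued data, and inverting it gives one CI that is optimal across all these regimes.

\section{Preliminaries}

Put $k=N-n$, $\beta=n/N$, $\bb=1-\beta$ and $v=n\bb$, so that $1/2\le v\le\min\{n,k\}$. Let $\Xbar$ be the sample mean, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Throughout, $P$ is a distribution on $[0,1]$ with mean $\mu$ and variance $\sigma^2$. For a distribution $Q\ge\beta P$ on $[0,1]$, with mean $\mu_Q$, the WoR rate function is
\[
I(P,\beta,Q)=\KL(P\,\|\,Q)+\frac{\bb}{\beta}\,\KL(R\,\|\,Q),\qquad\text{where}\quad R=\frac{Q-\beta P}{\bb}.
\]
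For all other $Q$ it is $+\infty$. It is convex in $Q$, by the joint convexity of relative entropy.

\begin{definition}[Inverse rate functions]
For $s,t\ge0$, let
\begin{gather*}
g_-(s)=\inf\{\mu_Q:I(P,\beta,Q)\le s\},\qquad g_+(s)=\sup\{\mu_Q:I(P,\beta,Q)\le s\},\\
W(t)=g_+(t/n)-g_-(t/n).
\end{gather*}
The \emph{benchmark width} is $w^*=W(z^2/2)$, where $z=\Phi^{-1}(1-\alpha/2)$.
\end{definition}

For finitely supported $P$ and $s>0$, the functions $g_\pm$ are those of \citet{SR26}. Each of $\mu-g_-$, $g_+-\mu$ and $W$ is nondecreasing, concave, and zero at the origin. Multiplying the argument by $a\ge1$ therefore multiplies the value by at most $a$. Also, $z^2/2<\log(1/\alpha)$, and the ratio of the two tends to one as $\alpha\to0$.

We measure width in two models. In the \emph{fixed model}, the population is given and $P=\widehat P_N$. In the \emph{random model}, the population consists of $N$ independent draws from an arbitrary $P$, so that $X^n\sim P^n$. The meaning of validity is the same in both: the target is the realized mean $\mu_N$, and every population must be covered. The following bound is Bernstein's inequality \citep[Theorem~2.10]{BLM13}, carried over to WoR samples by the convex comparison of \citet[Theorem~4]{H63}.

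\begin{fact}\label{fact:bern}
Suppose $\operatorname{Var}_P(f)\le V$ and $|f-\EE_Pf|\le b$. In both models, $\frac1n\sum_if(X_i)$ has mean $\EE_Pf$ and variance at most $V/n$. For $\ell>0$, it exceeds $\EE_Pf+\sqrt{2V\ell/n}+b\ell/(3n)$ with probability at most $e^{-\ell}$.
\end{fact}

\paragraph{Prior Work.}
Valid WoR intervals follow from the inequalities of \citet{H63}, \citet{S74} and \citet{BM15}, and from the betting method of \citet{WSR24}. With $r_N=(d+1)\log(N+1)=o(\log(1/\alpha))$, the lower and upper bounds on the width in \citet[Theorems~3.4 and~3.9]{SR26} are
\begin{equation}\label{eq:SR}
\tfrac12\,W\big(\log(1/2\alpha)-r_N\big)\qquad\text{and}\qquad W\big((1+2/\sigma^2)(\log(2/\alpha)+2r_N)\big),
\end{equation}
the first being evaluated at the $n$-type closest to $\widehat P_N$. More recently, \citet{MR26} constructed a valid WoR betting interval that has the Gaussian width at a fixed level under proportional sampling. It depends on the order of the sample, and their large deviation result concerns independent data.

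More is known for independent data. There, lower bounds are due to \citet{SR23} and \citet{DBJ25}. \citet{VT26} proved the validity of the test of \citet{G05}. \citet{M26} showed that the resulting CI is efficient at fixed levels and in the moderate and large deviation regimes, with matching lower bounds in the last two. The direct WoR analog of this test is not valid (Remark~\ref{rem:polya}).

The closest work in technique is that of \citet{ZD26}. They validate $p$-values by \emph{leave-one-out dual certificates}, under the null hypothesis that each observation has conditional mean at most $m$ given the others, and they obtain an extension of the Clopper--Pearson test. That null hypothesis fails under WoR sampling, but our validity proof uses a certificate of the same type. The formal limit of our $p$-value as $N\to\infty$ may coincide with theirs, and we claim nothing new about that limit.

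\paragraph{Overview of Our Results.}
We replace both expressions in \eqref{eq:SR} by $(1+o(1))w^*$. Theorem~\ref{thm:lower} gives the lower bound, and Proposition~\ref{prop:super} shows that it cannot hold for all CIs at all fixed populations. Theorem~\ref{thm:valid} proves that our interval $C_n$ is valid. Theorem~\ref{thm:width} shows that it attains $w^*$, and that for every population and all $N,n,\alpha$,
\[
\EE|C_n|\le W(c_\alpha+2)+\frac2n,\qquad\text{where } c_\alpha>0 \text{ solves}\quad c_\alpha=\log(2/\alpha)+\log(1+c_\alpha).
\]

\section{Main Results}

Asymptotic statements refer to sequences along which $N$, $n$, $\alpha$ and $P$ may all vary, subject to the following condition.

\begin{assumption}\label{ass}
We have $\limsup\alpha<1$ and $nw^*\to\infty$.
\end{assumption}

\begin{remark}
By Lemma~\ref{lem:W}, the assumption holds for every sequence of distributions $P$ if $\alpha\to0$, $n\to\infty$ and $\limsup\beta<1$. At a fixed level, it is equivalent to $v\sigma^2\to\infty$, and then $w^*\sim2z\sigma\sqrt{\bb/n}$.

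The condition $nw^*\to\infty$ cannot be dropped. Take $P=\delta_0$ and fixed $\alpha$, with $n\to\infty$ and $\beta\to0$. Then $w^*\le z^2/(2n)$ by \eqref{eq:Ichi}. On the zero sample, a valid CI must contain $j/N$ whenever $\binom{N-j}{n}/\binom Nn>\alpha$. Its width is thus at least $(1-o(1))\log(1/\alpha)/n$, and $w^*$ is not attainable.
\end{remark}

\subsection{Lower Bound}

\begin{theorem}[Width lower bound]\label{thm:lower}
Under Assumption~\ref{ass}, let $C$ be any sequence of valid CIs. Fix $\epsilon\in(0,1)$ and put $\pi=\PP(|C|\le(1-\epsilon)w^*)$.
\begin{enumerate}[label=(\alph*)]
\item In the random model, $\limsup\pi<1$. If $\alpha\to0$, then $\pi\to0$.
\item In the fixed model, let $d$ be the number of distinct values in the population and suppose $\alpha\to0$. Then $\pi\to0$ under either of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $d\beta\log(1/\bb)=o(\log(1/\alpha))$;
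\item $\sqrt N\,w^*\to\infty$, and $C$ is \emph{monotone}, meaning that both endpoints are nondecreasing in each observation.
\end{enumerate}
\item In the fixed model, suppose $d$ is bounded, the smallest multiplicity tends to infinity, and $\limsup\beta<1$. Then $\limsup\pi<1$, whether or not $\alpha\to0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:lower}.}
When $\alpha\to0$, we complete the sample to a population in two random ways, one with a low mean and one with a high mean. A change of measure shows that $C$ comes within $O_\PP(1/N)$ of each completed mean. Both events have probability close to one, so they occur together, and no factor of two is lost. At fixed levels, we average the coverage constraint over local alternatives. Appendix~\ref{app:lower} has the details.

\begin{remark}
Since $\beta\log(1/\bb)\le\log N$, condition (i) is weaker than the moderate accuracy condition of \citet{SR26}. Condition (ii) places no restriction on the alphabet, and its first half holds whenever $\sigma$ and $\bb$ are bounded away from zero.
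\end{remark}

Without conditions of this kind, a CI can be tailored to one population.

\begin{proposition}\label{prop:super}
For every population $\calX^*$ of $N$ distinct values, there is a valid CI whose width is at most $4\log(2/\alpha)/(\beta^2N)$ on every sample from $\calX^*$.
\end{proposition}

The proof is in Appendix~\ref{app:super}. For $x_j=j/N$, fixed $\beta$, $\alpha\le1/2$ and $\log(1/\alpha)=o(N)$, this width is $o(w^*)$ by Lemma~\ref{lem:W}. So the lower bound in \eqref{eq:SR}, with the term $r_N$ removed, fails for general alphabets, whatever positive constant replaces $1/2$.

\subsection{Proposed CI for General Alphabets}

We identify an affine function $\theta(x)=a+\lambda x$ with the point $(a,\lambda)$, and write $d\theta=da\,d\lambda$.

\begin{definition}\label{def:CI}
Given a nonnegative sample and a candidate mean $m$, let $u=\max_iX_i$, and let $\nu=(Nm-\sum_iX_i)/k$ be the implied mean of the unsampled units. Define
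\[
L_i(\theta)=e^{-N\theta(m)}\prod_{j\ne i}\big(e^{\theta(X_j)}-1\big),\qquad
\Theta_+=\{\lambda\ge0,\ \theta(0)\ge0\},\qquad\Theta_-=\{\lambda<0,\ \theta(u)\ge0\},
\]
and let $L=L_i$ for an index $i$ with $X_i=u$. Set $p(m)=0$ if $\nu<0$, set $p(m)=1$ if $\nu\ge u$, and otherwise set
\[
p(m)=\frac{\int_{\Theta_-}L(\theta)\,d\theta}{\int_{\Theta_-\cup\Theta_+}L(\theta)\,d\theta}.
\]
For samples in $[0,1]^n$, the proposed CI is $C_n=[b_-,b_+]$, where
\[
b_-(X^n)=\inf\{m:p(m)>\alpha/2\}\qquad\text{and}\qquad b_+(X^n)=1-b_-(1-X_1,\dots,1-X_n).
\]
\end{definition}

The set $\Theta_-\cup\Theta_+$ is the convex cone $\{\theta(0)\ge0,\ \theta(u)\ge0\}$, and $L$ is log-concave on it. The integrals are finite, because
\begin{equation}\label{eq:Li}
L_i(\theta)=e^{-k\theta(\nu)-\theta(X_i)}\prod_{j\ne i}\big(1-e^{-\theta(X_j)}\big),
\end{equation}
and $k\theta(\nu)+\theta(u)$ is a combination of $\theta(0)$ and $\theta(u)$ with positive coefficients when $0\le\nu<u$.

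\begin{theorem}[Validity]\label{thm:valid}
Let $1\le n<N$ and $\alpha\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item Every population in $[0,\infty)^N$ satisfies $\PP(p(\mu_N)\le\alpha)\le\alpha$. Consequently $C_n$ is valid.
\item The value $p(m)$ is nondecreasing in $m$ and nonincreasing in each observation. The interval $C_n$ is nonempty and monotone.
\item If the sample has $j$ ones and $n-j$ zeros, and $M\in\{0,\dots,N\}$, then
\[
p(M/N)=\sum_{i\ge j}\binom Mi\binom{N-M}{n-i}\Big/\binom Nn .
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:valid}.}
At the true mean, $X_i-\nu$ has conditional mean zero given the other observations. So $\sum_i(X_i-\nu)h_i$ has nonpositive expectation whenever $h_i$ is nonincreasing in $X_i$. The sum $\sum_i(X_i-\nu)L_i$ is an exact derivative, which lets us control its integrals over $\Theta_+$ and $\Theta_-$. From these integrals we build $h_i$ for which $\sum_i(X_i-\nu)h_i$ dominates a positive multiple of $\mathbf 1\{p\le\alpha\}-\alpha$. Appendix~\ref{app:valid} has the details.

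\medskip
By part (b), each endpoint can be found by bisection, using two-dimensional integrals for any alphabet. By part (c), the inequality in (a) is attained by binary populations at every hypergeometric tail probability.

\begin{remark}\label{rem:polya}
The direct analog of Gaffke's statistic imputes the $k$ unseen values from a P\'olya urn started with the sample and one zero, and reports the probability that the total is at most $Nm$. This is not a valid $p$-value. For the population $(5,2,2,0,0,0,0)$, with $n=2$ and $m=\mu_N$, it equals $2/21$, $6/21$ and $6/21$ on the samples $\{5,2\}$, $\{5,0\}$ and $\{2,2\}$. These samples have total probability $7/21$.
\end{remark}

\begin{theorem}[Width upper bound]\label{thm:width}
Let $c_\alpha>0$ solve $(1+c)e^{-c}=\alpha/2$, and put $\tau=c_\alpha+2$.
\begin{enumerate}[label=(\alph*)]
\item If $n\ge2$, then $b_-\ge\widehat g_-(c_\alpha/(n-1))$ on every sample. Here $\widehat g_-$ is $g_-$ computed from the empirical distribution of the $n-1$ smallest observations and the sampling fraction $(n-1)/N$. The reflected bound holds for $b_+$.
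\item In both models, $\EE|C_n|\le W(\tau)+2/n$. For all $\eta,\delta\in(0,1)$, with probability at least $1-\delta$,
\[
|C_n|\le\frac{W(\tau)}{(1-\eta)^2}+\frac{\log(1/\delta)}{2\eta^2n}+\frac2n .
\]
\item In both models, under Assumption~\ref{ass}, $\PP(|C_n|\le(1+\epsilon)w^*)\to1$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof outline of Theorem~\ref{thm:width}.}
By log-concavity, $p(m)$ is small as soon as $L$ is large at a single point of $\Theta_+$. Choosing that point by duality bounds $|C_n|$ by a sample average of a fixed nonnegative function. This handles every case except fixed levels, where we apply Laplace's method. Appendix~\ref{app:width} has the details.

\begin{remark}
Part (a) shows that the plug-in interval of \citet{SR26} is valid on every alphabet once the extreme observation is deleted for each endpoint, with the penalty $2r_N$ reduced to $\log(1+c_\alpha)$. If $\alpha\to0$ and $\log(1/\alpha)=o(v\sigma^2)$, then part (b) with $\delta=\alpha$ and Lemma~\ref{lem:W} give $|C_n|\le(1+o(1))w^*$ with probability at least $1-\alpha$.
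\end{remark}

\paragraph{A Duality Result.}
Both width bounds use the following extension of \citet[Theorem~3.11]{SR26} to arbitrary $P$. Let $\kappa=\beta^{-1}\log(1/\bb)>1$, and define
\[
\psi(y)=\log\frac{e^{\beta y}-\bb}{\beta}\quad(y\ge-\kappa),\qquad
\calD=\{\xi(x)=c+\lambda x:\ \lambda>0,\ -\kappa\le c\le0\},
\]
with $\psi(-\kappa)=-\infty$. For $\xi\in\calD$ and $s>0$, put
\[
f_{\xi,s}(x)=\frac{\xi(x)-\psi(\xi(x))+s}{\lambda}.
\]

\begin{theorem}\label{thm:dual}
For every $P$ on $[0,1]$ and $s>0$, we have $\mu-g_-(s)=\inf_{\xi\in\calD}\EE_Pf_{\xi,s}$. The infimum defining $g_-(s)$ may be restricted to distributions $Q$ that are stochastically smaller than $P$. The statements for $g_+$ follow by the reflection $x\mapsto1-x$.
\end{theorem}

The proof is in Appendix~\ref{app:dual} and uses none of the other results.

\section{Conclusion}

The first-order optimal width under WoR sampling is $W(z^2/2)$, and a single valid, permutation-invariant CI attains it whenever it is large compared with $1/n$. Our lower bounds are asymptotic. At individual populations they require some restriction on the alphabet or on the CI, and we have not found the exact alphabet size at which they stop holding for all CIs. We also leave open the regime $nw^*=O(1)$, as well as weighted and time-uniform versions.

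\appendix

\section{Additional Background}

The derivative $\psi'(y)=\beta/(1-\bb e^{-\beta y})$ decreases from $\infty$ to $\beta$, and $\psi(0)=0$, $\psi'(0)=1$. Hence $y-\psi(y)$ is convex and nonnegative, and $f_{\xi,s}\ge0$. We also have $\psi''(y)=-\bb e^{\beta y-2\psi(y)}$, and $\log(1+y)\le\psi(y)\le y$ for $y>-1$. Therefore, with an absolute implied constant,
\begin{equation}\label{eq:taylor}
y-\psi(y)=\tfrac12\bb y^2\big(1+O(|y|)\big)\qquad\text{for }|y|\le1/2.
\end{equation}

\begin{lemma}\label{lem:W}
For $t>0$ and an absolute constant $K$,
\[
\tfrac14\bb\min\{t,2n\}\le nW(t)\le4t+Kv\sigma^2 .
\]
If $t=o(v\sigma^2)$, then $W(t)\sim2\sigma\sqrt{2t\bb/n}$.
\end{lemma}

\begin{proof}
Take $Q=\beta P+\bb R$ with $R=(P+\delta_0)/2$ or $R=(P+\delta_1)/2$. Then $dP/dQ\le2$ and $dR/dQ\le1/\bb$, so $I\le\log2+1$. The two means differ by $\bb/2$. Thus $W(2n)\ge\bb/2$, and concavity gives the first inequality.

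For $0<\lambda\le1/2$, Theorem~\ref{thm:dual} with $\xi(x)=\lambda(x-\mu)$ and \eqref{eq:taylor} give
\[
\mu-g_-(t/n)\le\frac t{n\lambda}+\tfrac12\bb\lambda\sigma^2\big(1+O(\lambda)\big).
\]
The same bound holds for $g_+(t/n)-\mu$. The choice $\lambda=1/2$ gives the second inequality. The choice $\lambda=\sqrt{2t/(v\sigma^2)}\to0$ gives the asymptotic upper bound.

For the converse, keep this $\lambda$ and let $dR/dP=1\pm\lambda(x-\mu)$. Uniformly in $x$,
\[
\frac{dP}{dQ}-1=\mp(1+o(1))\bb\lambda(x-\mu),\qquad\frac{dR}{dQ}-1=\pm(1+o(1))\beta\lambda(x-\mu).
\]
Hence $I\sim\frac12\lambda^2\sigma^2(\bb^2+\beta\bb)=t/n$, while $\mu_Q-\mu=\pm\sigma\sqrt{2t\bb/n}$. Concavity of $W$ absorbs the factor $1+o(1)$ in its argument.
\end{proof}

\begin{lemma}\label{lem:lip}
For $s,\varepsilon>0$ and $\eta\in(0,1)$, there is $\xi\in\calD$ such that
\[
\EE_Pf_{\xi,s}\le\frac{\mu-g_-(s)}{1-\eta}+\varepsilon\qquad\text{and}\qquad1-\frac1\eta\le f_{\xi,s}'\le1\ \text{ on }[0,1].
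\]
\end{lemma}

\begin{proof}
Let $\xi^*$ be $\varepsilon$-optimal in Theorem~\ref{thm:dual} at level $s^*=s/(1-\eta)$, and put $\xi=(1-\eta)\xi^*$. Convexity of $y-\psi(y)$ gives $f_{\xi,s}\le f_{\xi^*,s^*}$, and concavity of $\mu-g_-$ then gives the first claim. For the second, $f'_{\xi,s}=1-\psi'(\xi)$, and
$0\le\psi'(\xi)\le\psi'(-(1-\eta)\kappa)=\beta/(1-\bb^{\eta})\le1/\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower} (Lower Bound on the Width)}\label{app:lower}

Write $t=\log(1/\alpha)$.

\paragraph{Step 1: A valid CI nearly contains the mean of a random completion.}

\begin{lemma}\label{lem:com}
Let $\alpha\to0$ and fix $\eta\in(0,1)$. Work in the random model, or in the fixed model under condition (i). Suppose that $Q=\beta P+\bb R$ satisfies $Q\ge\eta P$ and $nI(P,\beta,Q)\le(1-\eta)t$. Let $Y^k\sim R^k$ be independent of $X^n$. Then the distance from $\beta\Xbar+\bb\Ybar$ to $C(X^n)$ is $O_\PP(1/N)$.
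\end{lemma}

\begin{proof}
Note that $nI=n\KL(P\|Q)+k\KL(R\|Q)$. We first truncate the density $r=dR/dQ$. Fix $\gamma>0$, and put
\[
M=e^{\gamma t},\qquad\delta=\int(r-M)_+\,dQ,\qquad\widetilde r=\min\{r,M\}+\delta,\qquad d\widetilde R=\widetilde r\,dQ .
\]
Let $\phi(r)=r\log r-r+1$. Since $\phi(r)\ge(r-M)_+\log M$, we have $k\delta\le1/\gamma$. So we may couple $Y^k$ with $\widetilde Y^k\sim\widetilde R^k$, independently of $X^n$, such that at most $1/\gamma$ coordinates differ in expectation. Truncation does not increase the relative entropy, because for $\delta>0$ convexity gives
\[
\int\big(\phi(r)-\phi(\widetilde r)\big)\,dQ\ge\int(r-\widetilde r)\log\widetilde r\,dQ=\delta\log(M+\delta)-\delta\int\log\widetilde r\,dQ\ge0 .
\]

The log-likelihood ratio of the law of $(X^n,\widetilde Y^k)$ with respect to $Q^N$ is $Z_0+Z_1$. Here $Z_0$ is the log-likelihood ratio of the law of $X^n$ with respect to $P^n$, and
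\[
Z_1=\sum_{i\le n}\log\frac{dP}{dQ}(X_i)+\sum_{j\le k}\log\widetilde r(\widetilde Y_j).
\]
We have $\EE Z_1\le(1-\eta)t$, and both densities are eventually at most $e^{1+\gamma t}$. The inequality $e^{-y}-1+y\ge y^2/(2+y_+)$ gives $r\log^2r\le(3+\gamma t)\phi(r)$ for $r\le e^{1+\gamma t}$. With Fact~\ref{fact:bern} in the fixed model, it follows that $\operatorname{Var}Z_1\le(3+\gamma t)t$. Hence
\[
\limsup\PP\big(Z_1>(1-\eta/2)t\big)\le4\gamma/\eta^2 .
\]

In the random model, $Z_0=0$. In the fixed model, we use an estimate of the kind given by \citet{St78}. Let $P_j$ be the distribution of the units left after $j$ draws. By the chain rule and the hypergeometric variance formula,
\[
\EE Z_0\le\sum_{j=0}^{n-1}\EE\chi^2(P_j\|P)=\sum_{j=0}^{n-1}\frac{(d-1)j}{(N-1)(N-j)}\le d\beta\log(1/\bb)=o(t).
\]
Also $\EE(Z_0)_-\le\EE e^{-Z_0}\le1$, so $\PP(Z_0>\eta t/4)\to0$.

Let $E$ be the event that the mean of all $N$ coordinates is outside the CI computed from the first $n$. Under $Q^N$, given the multiset of coordinates, the first $n$ form a WoR sample. Validity therefore gives $Q^N(E)\le e^{-t}$. Under the law of $(X^n,\widetilde Y^k)$,
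\[
\PP(E)\le e^{(1-\eta/4)t}\,Q^N(E)+\PP\big(Z_0+Z_1>(1-\eta/4)t\big)\le4\gamma/\eta^2+o(1).
\]
So the distance in the lemma exceeds $K/N$ with probability at most $4\gamma/\eta^2+1/(\gamma K)+o(1)$. Take $\gamma$ small and then $K$ large.
\end{proof}

\paragraph{Step 2: Part (a) when $\alpha\to0$, and part (b)(i).}
Fix $\eta\in(0,1)$. By Theorem~\ref{thm:dual}, there are $Q_0^-$ and $Q_0^+$, stochastically smaller and larger than $P$ respectively, with $nI(P,\beta,Q_0^\pm)\le t$ and with means at least $(1-\eta)W(t)$ apart. The mixtures
\[
Q^\pm=(1-\eta)Q_0^\pm+\eta P=\beta P+\bb R^\pm
\]
satisfy the hypotheses of Lemma~\ref{lem:com}. Since $R^+-R^-=(Q^+-Q^-)/\bb$, we can draw independent pairs $Y_j^-\le Y_j^+$ with marginals $R^-$ and $R^+$. Two applications of the lemma give
\[
N|C|\ge\sum_{j\le k}(Y_j^+-Y_j^-)-O_\PP(1).
\]
The sum has mean $N(\mu_{Q^+}-\mu_{Q^-})\ge(1-\eta)^2Nw^*\to\infty$. Its terms lie in $[0,1]$, so its variance is at most its mean. Thus $|C|\ge((1-\eta)^2-o_\PP(1))w^*$, and $\eta$ is arbitrary.

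\paragraph{Step 3: Part (b)(ii).}
Choose $\rho$ with $\sqrt N\rho\to\infty$ and $\rho=o(w^*)$. Sort the population, and let $q(y)=x_{\lceil Ny\rceil}$ on $(0,1]$ and $q(y)=1$ for $y>1$. For uniform $U$, the variable $q(U)$ has law $P$. Let $P'$ be the law of $q(U+\rho)$, with mean $\mu'$ and inverse rate function $g'_-$. Then $\EE|q(U+\rho)-q(U)|\le\rho$. Apply Lemma~\ref{lem:lip} to $P'$, and use the resulting $\xi$ in Theorem~\ref{thm:dual} for $P$. This gives
\begin{equation}\label{eq:stab}
\mu-g_-(t/n)\le\frac{\mu'-g'_-(t/n)}{1-\eta}+\frac\rho\eta .
\end{equation}

Let $U_{(1)}\le\dots\le U_{(N)}$ be uniform order statistics, and put $x_j'=q(U_{(j)}+\rho)$. Since $\max_j|U_{(j)}-j/N|=O_\PP(N^{-1/2})$, we have $x_j'\ge x_j$ for all $j$ with probability tending to one. Sample the same random indices from both populations. The second sample $X'$ has law $(P')^n$, and on this event monotonicity gives $\min C(X^n)\le\min C(X')$.

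Choose $Q_0$ with $nI(P',\beta,Q_0)\le t$ and $\mu_{Q_0}\le g'_-(t/n)+\rho$. Apply Lemma~\ref{lem:com} in the random model to $P'$ and $Q=(1-\eta)Q_0+\eta P'$. The completed mean is an average of $N$ independent variables in $[0,1]$, so it equals $\mu_Q+O_\PP(N^{-1/2})$. With \eqref{eq:stab}, we obtain
\[
\mu-\min C(X^n)\ge(1-\eta)^2\big(\mu-g_-(t/n)\big)-o_\PP(w^*).
\]
Adding the reflected inequality proves the claim.

\paragraph{Step 4: The rest of part (a).}
We use the classical device of averaging over local alternatives. Suppose that $\pi\to1$ along a subsequence. By Step 2, we may assume that $\alpha\to\alpha_0\in(0,1)$. Lemma~\ref{lem:W} gives $v\sigma^2\to\infty$ and $w^*\sim2zs_n$, where $s_n=\sigma\sqrt{\bb/n}$. So there is a constant $c>0$ with
\begin{equation}\label{eq:contra}
2\Phi(c)-1<1-\alpha_0\qquad\text{and}\qquad P^n(|C|\le2cs_n)\to1 .
\end{equation}

Fix $H,B>0$. Put $\zeta(x)=(x-\mu)/(\sigma\sqrt n)$, which tends to zero uniformly, and let $dP_h=(1+h\zeta)\,dP$ for $|h|\le H$. This distribution has mean $\mu+h\sigma/\sqrt n$ and variance $(1+o(1))\sigma^2$. Draw $(X^n,Y^k)\sim P_h^N$, and define the independent variables
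\[
Z=\sum_{i\le n}\zeta(X_i),\qquad V=\bb(\Ybar-\mu)/s_n .
\]
The CI covers the population mean exactly when $V\in J$, where $J=(C-\beta\Xbar-\bb\mu)/s_n$. On $[0,1]$, the third absolute central moment is at most the variance, and both $n\sigma^2$ and $k\sigma^2$ tend to infinity. By the Berry--Esseen theorem, the laws of $Z$ and $V$ are within $o(1)$ of $\mathcal N(h,1)$ and $\Gamma_h=\mathcal N(\sqrt{\bb}\,h,\beta)$ in Kolmogorov distance, uniformly in $h$.

Let $G$ be the event that
\[
|C|\le2cs_n,\qquad\Big|\sum_i\zeta(X_i)^2-1\Big|\le(n\sigma^2)^{-1/4},\qquad|Z|\le H+B .
\]
The first two conditions have $P^n$-probability tending to one, by \eqref{eq:contra} and Chebyshev's inequality. The ratio $\Lambda_h=dP_h^n/dP^n$ has second moment at most $e^{H^2}$, so the same is true under $P_h^n$, uniformly in $h$. Hence $P_h^n(G^c)\le2\Phi(-B)+o(1)$. On $G$, we have $\Lambda_h=(1+o(1))\varphi(h-Z)/\varphi(Z)$ uniformly. Averaging the coverage constraint over $h\in[-H,H]$ gives
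\[
1-\alpha\le2\Phi(-B)+o(1)+\frac{1+o(1)}{2H}\,\EE_{P^n}\left[\frac{\mathbf 1_G}{\varphi(Z)}\int_{\mathbb R}\varphi(h-Z)\,\Gamma_h(J)\,dh\right].
\]
The inner integral is the mass of $J$ under a normal law with variance $\bb+\beta=1$. On $G$, it is at most $2\Phi(c)-1$. Moreover, $\EE_{P^n}[\mathbf 1\{|Z|\le H+B\}/\varphi(Z)]\to2(H+B)$. Thus
\[
1-\alpha_0\le2\Phi(-B)+(1+B/H)(2\Phi(c)-1).
\]
Letting $H\to\infty$ and then $B\to\infty$ contradicts \eqref{eq:contra}.

\paragraph{Step 5: Part (c).}
It suffices to show that $Z_0$ is bounded below in $P^n$-probability. Indeed, $P^n(E)\le e^K\PP(E)+P^n(Z_0<-K)$ for every event $E$ and every $K$. So $\pi\to1$ along a subsequence in the fixed model would force the same in the random model, contrary to (a).

Let $N_s$ and $n_s$ count the value $s$ in the population and in the sample. Fix $\beta_1$ with $\limsup\beta<\beta_1<1$. With $P^n$-probability tending to one, $n_s/N_s\le\beta_1$ for all $s$. Put $T(y)=\int_0^y\log(1-x)\,dx$. On that event, comparison of sums with integrals and Taylor's theorem give
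\begin{align*}
Z_0&=\sum_s\sum_{i=0}^{n_s-1}\log\Big(1-\frac i{N_s}\Big)-\sum_{i=0}^{n-1}\log\Big(1-\frac iN\Big)\\
&\ge\sum_sN_sT(n_s/N_s)-NT(\beta)+\log\bb\ \ge\ -\frac1{2(1-\beta_1)}\sum_s\frac{(n_s-\beta N_s)^2}{N_s}+\log\bb .
\end{align*}
The last sum has expectation at most $d$ under $P^n$. \qed

\subsection{Proof of Proposition~\ref{prop:super}}\label{app:super}

Let $\mu^*$ be the mean of $\calX^*$, and let $r=2\log(2/\alpha)/\beta^2$. Report $[\mu^*-r/N,\mu^*+r/N]$ if the sample consists of distinct values of $\calX^*$, and report $[0,1]$ otherwise.

Consider a population from which exactly $j$ values of $\calX^*$ are absent. Its mean is within $j/N$ of $\mu^*$, so we may assume $j>r$. Make a singleton block of each unit whose value is not in $\calX^*$, and split the other units into as many disjoint pairs of equal values as possible. This gives at least $j/2$ blocks. The CI can fail only if no block is sampled in full.

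If units are sampled independently with probability $\beta$, this event has probability at most $(1-\beta^2)^{j/2}\le\alpha/2$. Its conditional probability given the sample size is nonincreasing in that size. The size is at most $n$ with probability at least $1/2$, since an integer mean of a binomial law is a median \citep{KB80}. So the probability under WoR sampling of size $n$ is at most $\alpha$. \qed

\section{Proof of Theorem~\ref{thm:valid} (Validity of the Proposed CI)}\label{app:valid}

\subsection{Proof of part (a)}

Take $m=\mu_N$. Assume for now that all population values are positive, so that $\nu>0$. Put
\[
y_i=X_i-\nu,\qquad A_i=\int_{\Theta_+}L_i\,d\theta,\qquad B_i=\int_{\Theta_-}L_i\,d\theta,\qquad h_i=\min\{\alpha A_i,(1-\alpha)B_i\},
\]
except that we set $B_i=\infty$ for all $i$ when $\nu\ge u$. The two branches of $h_i$ imitate the solution of Stein's equation for the indicator of a half-line.

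\paragraph{Step 1: Two summation formulas.}
Write $\theta(x)=c+\lambda(x-\nu)$, a change of variables with Jacobian one. Then $\Theta_+=\{0\le\lambda\le c/\nu\}$. When $\nu<u$, we also have $\Theta_-=\{-c/(u-\nu)\le\lambda<0\}$. On these sets $0\le L_i\le e^{-kc}$, so the integrals converge. By \eqref{eq:Li}, the function
\[
F(c,\lambda)=e^{-kc}\prod_{j=1}^n\big(1-e^{-c-\lambda y_j}\big)\qquad\text{satisfies}\qquad\frac{\partial F}{\partial\lambda}=\sum_iy_iL_i .
\]
Now $F(c,c/\nu)\ge0$. If $\nu<u$, then $F(c,-c/(u-\nu))=0$, because the factor belonging to the largest observation vanishes. Let $K=\int_0^\infty e^{-kc}(1-e^{-c})^n\,dc$, a positive constant that does not depend on the sample. Integrating first in $\lambda$ gives
\begin{equation}\label{eq:sums}
\sum_iy_iA_i\ge-K,\qquad\text{and}\qquad\sum_iy_iB_i=K\quad\text{if }\nu<u .
\end{equation}
If $X_i\le X_j$, then $L_i\ge L_j$ on $\Theta_+$ and $L_i\le L_j$ on $\Theta_-$. Hence
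\begin{equation}\label{eq:order}
y_i\le y_j\quad\Longrightarrow\quad A_i\ge A_j\ \text{ and }\ B_i\le B_j .
\end{equation}

\paragraph{Step 2: A pointwise inequality.}
We claim that every sample satisfies
\begin{equation}\label{eq:cert}
\sum_iy_ih_i\ge K\big(\mathbf 1\{p(\mu_N)\le\alpha\}-\alpha\big).
\end{equation}
If $\nu\ge u$, then $p=1$ and $h_i=\alpha A_i$, so \eqref{eq:sums} gives the claim. Suppose then that $\nu<u$, and let $D_i=\alpha A_i-(1-\alpha)B_i$. By \eqref{eq:order}, the $D_i$ are ordered oppositely to the $y_i$.

If $p\le\alpha$, then $D_i\ge0$ for the largest observation, and hence for all $i$. So $h_i=(1-\alpha)B_i$ for all $i$, and \eqref{eq:cert} holds with equality.

If $p>\alpha$, let $S=\{i:D_i>0\}$. There are two cases.
\begin{itemize}
\item Suppose $\sum_{i\in S}y_i\le0$. Chebyshev's sum inequality for oppositely ordered sequences gives $\sum_{i\in S}y_iD_i\le0$. Therefore
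\[
\sum_iy_ih_i=\alpha\sum_iy_iA_i-\sum_{i\in S}y_iD_i\ge-\alpha K .
\]
\item Suppose $\sum_{i\in S}y_i>0$. Chebyshev's sum inequality for similarly ordered sequences gives $\sum_{i\in S}y_iB_i\ge0$. Each $y_i$ with $i\notin S$ exceeds every $y_j$ with $j\in S$, and so is positive. Therefore
\[
\sum_iy_ih_i=(1-\alpha)\sum_{i\in S}y_iB_i+\alpha\sum_{i\notin S}y_iA_i\ge0 .
\]
\end{itemize}

\paragraph{Step 3: Taking expectations.}
Condition on all draws except the $i$th. Then $X_i$ is uniform on the $k+1$ remaining units. If $\nu'$ is their mean, then
\[
y_i=X_i-\frac{(k+1)\nu'-X_i}{k}=\frac{k+1}{k}(X_i-\nu').
\]
So $y_i$ is increasing in $X_i$ and has conditional mean zero.

In the original coordinates $(a,\lambda)$, neither $L_i$ nor $\Theta_+$ depends on $X_i$, so $A_i$ is conditionally constant. As $X_i$ increases, $\nu$ decreases, $u$ does not decrease, and $\Theta_-$ can only shrink. Thus $B_i$ is nonincreasing in $X_i$, including on the initial range where $\nu\ge u$. Hence $h_i$ is nonincreasing in $X_i$, and $\EE[y_ih_i]\le0$. Taking expectations in \eqref{eq:cert} gives $\PP(p(\mu_N)\le\alpha)\le\alpha$.

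\paragraph{Step 4: Populations containing zeros.}
Add $\varepsilon>0$ to every unit and to $m$, and call the resulting $p$-value $p_\varepsilon$. The difference $u-\nu$ is unchanged. After translating the argument of $\theta$, so are $L$ and $\Theta_-$, while $\Theta_+$ becomes $\{\lambda\ge0,\ \theta(-\varepsilon)\ge0\}$. By monotone convergence, $p_\varepsilon\to p$ as $\varepsilon\downarrow0$. There are finitely many samples, so for each $\alpha'\in(\alpha,1)$ and all small $\varepsilon$,
\[
\PP(p\le\alpha)\le\PP(p_\varepsilon\le\alpha')\le\alpha' .
\]
Let $\alpha'\downarrow\alpha$. Finally, $\mu_N<b_-$ implies $p(\mu_N)\le\alpha/2$, and the event $\mu_N>b_+$ is handled by reflection. So $C_n$ is valid. \qed

\subsection{Proof of parts (b) and (c)}

The integrand depends on $m$ only through $e^{-N\lambda m}$. Raising $m$ therefore lowers it on $\Theta_+$ and raises it on $\Theta_-$. Raising an observation does not lower any order statistic. So it can only raise $L$ on $\Theta_+$, shrink $\Theta_-$, and lower $L$ on what remains of $\Theta_-$. The cases $\nu<0$ and $\nu\ge u$ respect both orderings. This proves the monotonicity claims.

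To show that $C_n$ is nonempty, let $\widetilde p(m)$ be the $p$-value of the reflected sample at $1-m$. It suffices to prove $p(m)+\widetilde p(m)\ge1$, since both would be at most $\alpha/2$ for $b_+<m<b_-$. Let $X_l$ be the smallest observation. One of the two values equals one unless $X_l<\nu<u$. In that case,
\[
\frac{\widetilde p}{1-\widetilde p}=\frac{\int_{\{\lambda>0,\ \theta(X_l)\ge0\}}L_l\,d\theta}{\int_{\{\lambda\le0,\ \theta(1)\ge0\}}L_l\,d\theta}\ge\frac{\int_{\Theta_+}L\,d\theta}{\int_{\Theta_-}L\,d\theta}=\frac{1-p}{p},
\]
as required.

Part (c) amounts to the beta representation of Fisher's exact test due to \citet{A69}. The cases $j=0$, $M<j$ and $M\ge k+j$ are immediate. Otherwise, with $\theta_0=\theta(0)$ and $\theta_1=\theta(1)$,
\[
L=(1-e^{-\theta_1})^{j-1}e^{-(M-j+1)\theta_1}\cdot(1-e^{-\theta_0})^{n-j}e^{-(N-M-n+j)\theta_0}.
\]
Under the normalized density, $\theta_1$ is the $j$th smallest of $M$ independent standard exponentials, and $\theta_0$ is the $(n-j+1)$th smallest of $N-M$ further ones. The event $\theta_1<\theta_0$ says that at least $j$ of the $n$ smallest of all $N$ variables belong to the first group. \qed

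\section{Proof of Theorem~\ref{thm:width} (Optimality of the Proposed CI)}\label{app:width}

Write $\sum'$ for a sum over the sample with one largest observation omitted. The substitution $\theta=\beta(\kappa+\xi)$ maps $\calD$ into $\Theta_+$, and gives
\begin{equation}\label{eq:sub}
\log L(\theta)=\log\big(\beta^{n-1}\bb^{k+1}\big)+{\sum}'\psi(\xi(X_i))-n\xi(m).
\end{equation}
By \eqref{eq:Li}, the supremum of $L$ over constant functions $\theta\ge0$ is $L_*=\max_{0\le q\le1}q^{n-1}(1-q)^{k+1}$. The maximum is attained at $q=(n-1)/N$.

\begin{lemma}\label{lem:tail}
If $L(\theta^*)\ge e^DL_*$ for some $\theta^*\in\Theta_+$ and $D>0$, then $p(m)\le(1+D)e^{-D}$.
\end{lemma}

\begin{proof}
The case $\nu<0$ is trivial. The case $\nu\ge u$ cannot occur, since \eqref{eq:Li} would give
$L(\theta^*)\le(1-e^{-\theta^*(u)})^{n-1}e^{-(k+1)\theta^*(u)}\le L_*$.

In the remaining case, we use the standard radial comparison for log-concave functions. Extend $L$ by zero outside $\Theta_-\cup\Theta_+$, and take polar coordinates about $\theta^*$. Consider a ray that meets $\Theta_-$ and misses the origin. It crosses $\{\lambda=0\}$ at a radius $r_0$ where $L=L(\theta^*)e^{-D'}$ for some $D'\ge D$. By log-concavity, $L$ is at least $L(\theta^*)e^{-D'r/r_0}$ at radii $r\le r_0$, and at most this value at radii $r\ge r_0$. So the fraction of $\int_0^\infty L\,r\,dr$ that lies beyond $r_0$ is at most
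\[
\int_{D'}^\infty ye^{-y}\,dy\le(1+D)e^{-D}.
\]
Integrate over directions.
\end{proof}

\paragraph{Part (a).}
Use the fraction $(n-1)/N$ in place of $\beta$ in $\psi$, $\kappa$ and the substitution. Then \eqref{eq:sub} becomes
\[
\log\big(L(\theta)/L_*\big)={\sum}'\psi(\xi(X_i))-(n-1)\xi(m).
\]
If $m<\widehat g_-(c_\alpha/(n-1))$, Theorem~\ref{thm:dual} provides $\xi\in\calD$ for which the right side exceeds $c_\alpha$. Lemma~\ref{lem:tail} gives $p(m)\le\alpha/2$.

\paragraph{Part (b).}
We first show that, for every $\xi\in\calD$,
\begin{equation}\label{eq:lin}
\Xbar-b_-\le\frac1n\sum_{i=1}^nf_{\xi,\tau/n}(X_i)+\frac1n .
\end{equation}
Suppose that $\Xbar-m$ exceeds the right side. This rearranges to $\sum_i\psi(\xi(X_i))-\lambda-n\xi(m)>\tau$. Since $\psi(\xi(u))\le\xi(u)\le\lambda$, identity \eqref{eq:sub} gives $L(\theta)\ge e^\tau\beta^{n-1}\bb^{k+1}$. Bounding a binary relative entropy by the $\chi^2$-divergence, we get
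\[
\log\frac{L_*}{\beta^{n-1}\bb^{k+1}}=N\,\KL\big(\mathrm{Ber}(\beta-1/N)\,\|\,\mathrm{Ber}(\beta)\big)\le\frac1v\le2 .
\]
So Lemma~\ref{lem:tail} applies with $D=c_\alpha$, and $p(m)\le\alpha/2$. This proves \eqref{eq:lin}.

Take expectations in \eqref{eq:lin} and minimize over $\xi$ using Theorem~\ref{thm:dual}. Adding the reflected bound gives $\EE|C_n|\le W(\tau)+2/n$.

For the tail bound, choose $\xi$ by Lemma~\ref{lem:lip}, and choose $\widetilde\xi$ in the same way for the reflection of $P$. Let $f(x)=f_{\xi,\tau/n}(x)+f_{\widetilde\xi,\tau/n}(1-x)$. Then
\[
|C_n|\le\frac1n\sum_if(X_i)+\frac2n,\qquad f\ge0,\qquad|f'|\le\frac1\eta,\qquad\EE_Pf\le M:=\frac{W(\tau)}{1-\eta}+2\varepsilon .
\]
Since $0\le f-\min f\le1/\eta$, we have $\operatorname{Var}_P(f)\le M/\eta$. Put $\ell=\log(1/\delta)$. By Fact~\ref{fact:bern}, with probability at least $1-\delta$,
\[
\frac1n\sum_if(X_i)\le\left(\sqrt M+\sqrt{\frac{\ell}{2\eta n}}\right)^2\le\frac M{1-\eta}+\frac{\ell}{2\eta^2n}.
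\]
Let $\varepsilon\downarrow0$.

\paragraph{Part (c).}
By passing to subsequences, we may assume that $\alpha\to\alpha_0\in[0,1)$. If $\alpha_0=0$, then $\tau\sim z^2/2$, so $W(\tau)\le(1+o(1))w^*$. Apply part (b) with a small fixed $\eta$ and with $\log(1/\delta)=\sqrt{nw^*}$.

If $\alpha_0>0$, Lemma~\ref{lem:W} gives $v\sigma^2\to\infty$ and $w^*\sim2z\sigma\sqrt{\bb/n}$. Let $\widehat\sigma^2=\frac1n\sum_i(X_i-\Xbar)^2$. Both $\Xbar$ and $\frac1n\sum_i(X_i-\mu)^2$ have variance at most $\sigma^2/n$, so $\widehat\sigma/\sigma\to1$ in probability. By the monotonicity of $p$ and reflection, it suffices to prove the following for fixed $\zeta>0$ and any deterministic sequence of samples with $v\widehat\sigma^2\to\infty$:
\[
p(m)\to\Phi(-\zeta)\qquad\text{at}\quad m=\Xbar-\zeta\widehat\sigma\sqrt{\bb/n}.
\]
Here $\nu=\Xbar-\zeta\widehat\sigma/\sqrt v$. It eventually lies in $[0,u)$, because $\widehat\sigma^2\le\Xbar\le u$. Parametrize $\theta=\beta(\kappa+\xi)$ by
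\[
\xi(x)=\frac{r+s(x-\Xbar)/\widehat\sigma}{\sqrt v},\qquad(r,s)\in\mathbb R^2 .
\]
For $(r,s)$ in a compact set, $\sup_{[0,1]}|\xi|\to0$, so $\theta$ eventually lies in $\Theta_-\cup\Theta_+$. By \eqref{eq:taylor}, uniformly on compact sets,
\[
{\sum}'\psi(\xi(X_i))-n\xi(m)=n\big(\xi(\Xbar)-\xi(m)\big)-\frac{\bb}2\sum_i\xi(X_i)^2+o(1)=s\zeta-\frac{r^2+s^2}2+o(1).
\]
The left side, extended by $-\infty$ outside the cone, is concave and vanishes at the origin. It is therefore eventually at most $-\sqrt{r^2+s^2}$ outside the disc of radius $2\zeta+4$. The set $\Theta_-$ corresponds to $s<0$. By \eqref{eq:sub} and dominated convergence, $p(m)\to\PP(\mathcal N(\zeta,1)<0)=\Phi(-\zeta)$. \qed

\section{Proof of Theorem~\ref{thm:dual} (Dual Inverse Rate Function)}\label{app:dual}

\paragraph{Weak duality.}
For $Q\ge\beta P$, write $dQ=w\,dP+dQ_\perp$, with $Q_\perp$ singular with respect to $P$. The rate is finite, and
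\begin{equation}\label{eq:Ichi}
I(P,\beta,Q)=\int\chi(w)\,dP+\kappa\,Q_\perp([0,1]),\qquad\chi(w)=-\log w+\frac{w-\beta}\beta\log\frac{w-\beta}{\bb w}.
\end{equation}
The derivative $\chi'(w)=\beta^{-1}\log\frac{w-\beta}{\bb w}$ is increasing. So for $y>-\kappa$, the function $\chi(w)+wy$ is minimized at $w=\psi'(y)$, and substitution shows that the minimum is $\psi(y)$. In particular, $\chi\ge0$. Every $\xi\in\calD$ is at least $-\kappa$ on $[0,1]$, so $I(P,\beta,Q)\ge\EE_P\psi(\xi)-\xi(\mu_Q)$. Equivalently,
\begin{equation}\label{eq:weak}
\mu-\mu_Q\le\EE_Pf_{\xi,s}+\frac{I(P,\beta,Q)-s}{\lambda}.
\end{equation}
Writing $\Delta=\inf_{\xi\in\calD}\EE_Pf_{\xi,s}$, we conclude that $\mu-g_-(s)\le\Delta$.

\paragraph{Cases of equality.}
Fix $\lambda>0$. The map $c\mapsto\EE_P\psi'(c+\lambda X)$ is continuous and decreasing on $(-\kappa,0]$, and is at most one at $c=0$. If it takes the value one, choose that $c$. Otherwise choose $c=-\kappa$. In the latter case, monotone convergence gives $\EE_P\psi'(c+\lambda X)\le1$, which forces $P(\{0\})=0$. With $\xi(x)=c+\lambda x$, define
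\[
Q_\lambda=\psi'(\xi)\,P+\big(1-\EE_P\psi'(\xi)\big)\delta_0 .
\]
This distribution is stochastically smaller than $P$, since $\psi'(\xi)$ is decreasing. It also gives equality in \eqref{eq:weak}. With $I_\lambda=I(P,\beta,Q_\lambda)$, and using $\psi(y)\le y$, we obtain
\begin{equation}\label{eq:eq}
\mu-\mu_{Q_\lambda}\ge\Delta+\frac{I_\lambda-s}\lambda\qquad\text{and}\qquad I_\lambda\le\lambda(\mu-\mu_{Q_\lambda})\le\lambda .
\end{equation}

\paragraph{Completing the proof.}
If $I_\lambda\le s$ for all $\lambda$, let $\lambda\to\infty$ in \eqref{eq:eq}. Otherwise, fix $\varepsilon>0$. Since $I_\lambda\le s$ for $\lambda\le s$, bisection yields $\lambda_1,\lambda_2\ge s$ with
\[
I_{\lambda_1}\le s<I_{\lambda_2}\qquad\text{and}\qquad|1/\lambda_1-1/\lambda_2|\le\varepsilon/s .
\]
Choose $q\in[0,1]$ with $qI_{\lambda_1}+(1-q)I_{\lambda_2}=s$, and let $Q=qQ_{\lambda_1}+(1-q)Q_{\lambda_2}$. Then $Q$ is stochastically smaller than $P$, and $I(P,\beta,Q)\le s$ by convexity. By \eqref{eq:eq},
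\[
\mu-\mu_Q\ge\Delta+q(I_{\lambda_1}-s)\Big(\frac1{\lambda_1}-\frac1{\lambda_2}\Big)\ge\Delta-\varepsilon .
\]
Since $\varepsilon$ is arbitrary, both claims follow. \qed

\end{document}
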